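\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,cite}
\newcommand{\td}{\text{d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Attractor hopping of intrinsic localised modes derived from the equations of motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The diffusion of mobile intrinsic localised modes in the noisy damped-driven discrete sine-Gordon chain has been described by a model with two velocities and two fitted parameters. We derive a hopping model from the equations of motion of a finite ring, for all parameter values and without assumptions on the number or nature of the attractors. For every $\delta>0$ and small noise strength $\sigma$, the position can be coupled to a process with finitely many velocities so that the mean square difference is at most $e^{\delta/\sigma^2}t$ at all times $t$. Away from a bounded number of crossover times, the variance of this process follows a power law whose exponent is a non-negative integer. Its size is the largest ratio of squared current to outgoing flux among sets of attractors. If there are finitely many recurrent classes, we also obtain the activation energies of all hopping rates. When one mobile attractor dominates, we obtain the asymptotic diffusion constant and the condition under which it grows exponentially on cooling.
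\end{abstract}

\section{Introduction}

Intrinsic localised modes (ILMs), or discrete breathers, are oscillations concentrated on a few sites of a nonlinear lattice. Pinned modes are known to exist in conservative \cite{MA} and dissipative \cite{SM} lattices. With damping and driving, simulations also show modes that travel at a fixed speed and attract nearby configurations \cite{Marin}.

Meister and V\'azquez \cite{MV1,MV2} observed that thermal noise reverses such a mode at random. They described the motion by a speed $v$, a reversal rate $\Theta$ and a rest of length $\tau_A$ at each reversal. At long times this gives $\Var X(t)\simeq Dt$ for the position $X$, with
\be\label{MV}
D=\frac{v^2}{\Theta^2(\tau_A+1/\Theta)} .
\ee
Both $\Theta$ and $\tau_A$ were fitted. The authors asked how to base the description, including its transient regime, on the full dynamics \cite{MV1}. They also asked whether the diffusive regime survives at much lower noise and much longer times \cite{MV2}.

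Diffusion that grows on cooling has since been found for active particles \cite{LN} and driven dimers \cite{Speer}, and explained there by postulating a two-state rate process. Simulations of driven particles show long superdiffusive and subdiffusive transients \cite{SLH}. On the rigorous side, the activation energy of diffusion is known for equilibrium motion in a periodic potential \cite{KP}. The reduction of a weakly noisy system to a finite Markov chain goes back to Freidlin and Wentzell \cite{FW}; see \cite{Landim} for a review. The closest quantitative result is that of Berglund \cite{Berglund}. For a map whose limit sets are finitely many fixed or periodic points, he approximates the probabilities of the metastable states uniformly in time. That does not control the accumulated displacement, and it excludes quasiperiodic and chaotic attractors.

We consider the equations of \cite{MV1} on a ring of $N\ge3$ sites,
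\be\label{Eq}
\ddot u_n=-\frac{\sin(2\pi u_n)}{2\pi}+C(u_{n+1}+u_{n-1}-2u_n)-\alpha\dot u_n+F\sin(\omega_0t)+\sigma\xi_n(t).
\ee
Here $C,\alpha,\omega_0>0$ and $F$ are arbitrary, the $\xi_n$ are independent standard white noises, and $\sigma^2=2\alpha k_BT$. We prove that the position follows a finite hopping model at all times, whatever the attractors are, and we determine the variance of that model. The tools are classical: regeneration by splitting \cite{Num,AN}, used for strong approximation in \cite{CC}, large deviations \cite{FW}, and the decomposition of stationary fluxes into cycles \cite{Mathieu}.

Section \ref{secRes} states all results. Section \ref{secModel} constructs the model, and section \ref{secVar} analyses its variance. Section \ref{secDis} discusses consequences and limitations. An appendix proves the estimates that concern equation (\ref{Eq}) itself.

\section{Results}\label{secRes}

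We write $x=(u,\dot u)$ and identify $u$ with $u+(1,\dots,1)$. The law of (\ref{Eq}) is invariant under $u\to-u$ combined with a shift by half a driving period. We therefore take $\pi/\omega_0$ as the unit of time and put $Y_t=(-1)^tx(t)$ for $t=0,1,\dots$ This is a homogeneous Markov chain. Its initial point $x_0$ is fixed, and its noise-free map is called $\phi$. The dynamics commutes with the group $G$ of the $2N$ translations and reflections of the ring.

Let $n_0(x)$ be any measurable rule that assigns a site to a configuration and commutes with $G$ for almost every $x$. The site of largest local energy is an example. The position $X(t)$ is the sum of the steps $n_0(Y_{s+1})-n_0(Y_s)$ for $s<t$. Each step is taken modulo $N$ in $(-N/2,N/2)$, and a step of exactly $N/2$ counts as zero. The energy centroid of \cite{MV1} lies within two sites of its reference site, and such a bounded correction does not affect the results.

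Replace $\sigma\xi$ in (\ref{Eq}) by a deterministic force $g$. The \emph{quasipotential} $V(x,y)$ is the infimum of $\frac12\int|g|^2\td t$, in the original time variable, over forces that take $Y$ from $x$ to $y$ in one or more steps. The points with $V(x,x)=0$ fall into \emph{classes}, where $x$ and $y$ are equivalent if $V(x,y)=V(y,x)=0$. An \emph{attractor} is a class from which no outside point can be reached at zero cost. Every transitive, asymptotically stable set is one, be it periodic, quasiperiodic or chaotic. There may be infinitely many.

Given attractors $A_1,\dots,A_m$, no two of them related by $G$, a \emph{hopping model} has $M=2m+1$ states. The state $(k,+)$ stands for $A_k$ and its translates, and $(k,-)$ stands for their mirror images. An initial state $o$ is left once and never re-entered. Each state has a velocity $v_i$, with $v_{k,-}=-v_{k,+}$. A continuous-time Markov chain $Z$ starts at $o$ and jumps with rates $q_{ij}$, which are reflection symmetric outside $o$. The model position is
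\[
\hat X(t)=\int_0^t v_{Z(s)}\,\td s .
\]

\begin{theorem}\label{T1}
For all parameter values and every $\delta>0$ there are attractors $A_1,\dots,A_m$, independent of $\sigma$, with the following property. For all sufficiently small $\sigma$, a hopping model on these attractors can be coupled to (\ref{Eq}) so that
\be\label{couple}
\av{\max_{s=0,\dots,t}|X(s)-\hat X(s)|^2}\le e^{\delta/\sigma^2}\,t\qquad\text{for all }t=1,2,\dots
\ee
\end{theorem}

The means of $X(t)$ and $\hat X(t)$, and also their standard deviations, thus differ by at most $e^{\delta/2\sigma^2}\sqrt t$. The relative error of the variance is exponentially small whenever the variance exceeds $e^{2\delta/\sigma^2}t$.

To describe $\mathcal V(t)=\Var\hat X(t)$, introduce the occupation probabilities and mean velocity on the time scale $t$,
\[
\pi_i^t=\frac1t\int_0^\infty P(Z(s)=i)\,e^{-s/t}\,\td s,\qquad \bar v^t=\sum_i\pi^t_iv_i .
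\]
Taking the maximum over non-empty proper sets $S$ of states, put
\be\label{Dstar}
D_*(t)=\max_S\frac{\big[\sum_{i\in S}\pi_i^t(v_i-\bar v^t)\big]^2}{\sum_{i\in S,\,j\notin S}\pi_i^t\,(q_{ij}+\delta_{jo}/t)} .
\ee
For $D_*(\infty)$ we omit $o$ and use the stationary law $\pi$. The notation $a\asymp b$ means that $a\le cb$ and $b\le ca$ with a constant $c$ depending only on $M$.

\begin{theorem}\label{T2}
The following statements hold with constants that depend only on $M$, and hence uniformly in $\sigma$.
\begin{itemize}
\item[(a)] $\mathcal V(t)\le c\,tD_*(t)$ for all $t>0$, and $\lim_{t\to\infty}\mathcal V(t)/t\asymp D_*(\infty)$.
\item[(b)] There are at most $c$ crossover times. To each of the intervals into which they cut $(0,\infty)$ belong a number $b\ge0$ and an integer $\beta\ge0$. If $t$ differs from every crossover time by at least a factor $K\ge K_0$, then
\be\label{power}
\mathcal V(t)=b\,t^\beta\,[1+O(1/K)]\asymp tD_*(t).
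\ee
\end{itemize}
\end{theorem}

The first two theorems need no hypothesis on the noise-free dynamics. To identify the parameters we add the usual one of \cite{FW}, that the number of classes is finite. We then let $A_1,\dots,A_m$ be all attractors up to symmetry.

Let $V_{ij}$ be the least value of $V$ from the set represented by $i$ to that represented by $j$, where $o$ represents $x_0$. For $i\ne o$, minimise the sum of the $V_{jl}$ over spanning trees of the $2m$ attractor states directed towards $i$. Subtract the smallest of these minima and call the result $W_i$. By symmetry $W_{k,\pm}=W_k$. Define
\be\label{Delta}
H_k=\min_{\text{paths }(k,+)\to(k,-)}\ \max_{(i,j)\text{ on the path}}(W_i+V_{ij}),\qquad \Delta=\max_k\,(H_k-2W_k).
\ee

We say that an attractor \emph{travels with velocity} $v$ if, for every $\varepsilon>0$, there are $h\ge1$ and $\rho>0$ with the following property. Any sequence $y_0,\dots,y_h$ within distance $\rho$ of an orbit segment in the attractor has a displacement within $\varepsilon h$ of $vh$. Locking to the drive is not required.

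\begin{theorem}\label{T3}
Suppose that there are finitely many classes. Then one and the same model satisfies (\ref{couple}) for every $\delta>0$ once $\sigma$ is small enough, and as $\sigma\to0$:
\begin{itemize}
\item[(a)] $\sigma^2\ln q_{ij}\to-V_{ij}$ for $j\ne i,o$. If $A_k$ travels with velocity $v\ne0$, then $v_{k,+}\to v$.
\item[(b)] The diffusion constant $D=\lim_{t\to\infty}\Var X(t)/t$ exists, and $\limsup\sigma^2\ln D\le\max(\Delta,0)$.
\item[(c)] If $\Delta>0$ is attained by a single $k$, and $A_k$ travels with velocity $v\ne0$, then
\be\label{sharp}
D=[1+o(1)]\,\tfrac12v^2p^2\tau_R,\qquad \sigma^2\ln D\to\Delta .
\ee
Here $p=2\pi_{k,+}$ is the fraction of time spent in $(k,\pm)$, and $\tau_R$ is the mean time for a round trip between $(k,+)$ and $(k,-)$.
\end{itemize}
\end{theorem}

The simulations of \cite{MV1} suggest that reversal is the cheapest way out of the mobile attractor. In that case the transient regime is explicit.

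\begin{corollary}\label{C1}
Suppose that there are finitely many classes, that $x_0\in A_1$, and that $A_1$ travels with velocity $v\neq0$. Let $V_*=V_{(1,+),(1,-)}$ be strictly smaller than $V_{(1,+),j}$ for every state $j$ of another attractor. Put $\Theta=q_{(1,+),(1,-)}$, so that $\sigma^2\ln\Theta\to-V_*$. There is $\gamma>0$ such that, for every $\varepsilon>0$ and uniformly for $e^{(V_*/2+\varepsilon)/\sigma^2}\le t\le e^{(V_*+\gamma)/\sigma^2}$,
\begin{align}
\av{X(t)}&=[1+o(1)]\,\frac v{2\Theta}\,(1-e^{-2\Theta t}),\label{mean}\\
\Var X(t)&=[1+o(1)]\Big[\frac{v^2t}{\Theta}-\frac{v^2}{4\Theta^2}(1-e^{-2\Theta t})(3-e^{-2\Theta t})\Big].\label{var}
\end{align}
\end{corollary}

\section{A finite model}\label{secModel}

In this section and in the appendix, $c,c',\dots$ are positive constants independent of $\sigma$ and $t$. The labels A1--A4 refer to the appendix.

\paragraph{Choice of the attractors.}
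Let $\mathcal B$ be a large closed ball as in A1, containing $x_0$ and a neighbourhood of all classes. By A2, some attractor can be reached from any point at zero cost, and $V$ is continuous. By compactness we can choose $A_1,\dots,A_m$ so that, from every point of $\mathcal B$, an image of one of them under $G$ can be reached at cost below $\delta/8$ in a bounded number of steps. If the attractors are finite in number, the complete list works for every $\delta$.

\paragraph{Regeneration.}
Pick $b_k\in A_k$ and put $a_k=\phi(b_k)$. Up to a null set, phase space splits into $2N$ pieces that are permuted freely by $G$ and on each of which $n_0$ is constant. To see this, split $\{n_0=0\}$ into two halves exchanged by the reflection about site $0$, and translate them.

One of the pieces meets the ball of radius $\sigma$ about $a_k$ in a set $\Gamma_k$ that has at least the fraction $1/2N$ of the ball's volume. We call the images $\mathsf s\Gamma_k$, $\mathsf s\in G$, the \emph{cores}. They are disjoint for small $\sigma$. A core has type $(k,+)$ if $\mathsf s$ is a translation, and type $(k,-)$ otherwise. With it we associate the uniform density $\nu$ on the ball of radius $\sigma$ about $\mathsf s\phi(a_k)$.

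By A3 there is $\kappa>0$, independent of $\sigma$, such that the transition density obeys $p(x,y)\ge2\kappa\nu(y)$ for $x$ in the core. Whenever $Y_t$ is in a core and $t\ge1$, we \emph{mark} the time $t$ with probability $\kappa$. If it is marked, $Y_{t+1}$ is drawn from $\nu$. Otherwise it is drawn from $(p(Y_t,\cdot)-\kappa\nu)/(1-\kappa)$. This leaves the law of $Y$ unchanged. Given the trajectory, the marks are independent, and each has probability $\kappa\nu/p\le1/2$.

Let $0=S_0<S_1<\dots$ consist of $0$ and the marked times. Put $I_0=o$, and let $I_j$ be the type of the core visited at time $S_j$. The $j$-th \emph{cycle} has duration $\ell_j=S_{j+1}-S_j$ and displacement $\eta_j=X(S_{j+1})-X(S_j)$. Since $n_0$ is constant on each core and the dynamics commutes with translations, the conditional law of $(I_{j+1},\ell_j,\eta_j)$ given the past depends only on $I_j$. With $\av{\cdot}_i$ denoting the average over a cycle of type $i$, the model is defined by
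\be\label{par}
\bar\ell_i=\av{\ell}_i,\qquad v_i=\av\eta_i/\bar\ell_i,\qquad q_{ij}=P_i(\text{next type is }j)/\bar\ell_i\quad(j\ne i).
\ee
These parameters are reflection symmetric, and $|v_i|\le N/2$. All rates into attractor states are positive by A3.

\paragraph{Cycles are short.}
Start at any point of $\mathcal B$ and fix a small $\rho>0$. By A2, the chain comes within $\rho$ of some $\mathsf sb_k$ in a bounded number of steps with probability at least $e^{-\delta/6\sigma^2}$. By A3, it then enters $\mathsf s\Gamma_k$ at the next step with probability at least $c\,e^{-c'\rho^2/\sigma^2}$. So a mark occurs in a bounded number of steps with probability at least $\theta=e^{-\delta/4\sigma^2}$, if $\rho$ and $\sigma$ are small.

After a failure we wait for the chain to return to $\mathcal B$ and try again. By A1 the duration of a trial has all moments bounded, uniformly in its starting point. The $j$-th trial is needed with probability at most $(1-\theta)^{j-1}$. Minkowski's inequality gives, for every $r\ge1$,
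\be\label{moments}
\max_i\av{\ell^r}_i^{1/r}\le c_r\sum_{j\ge1}(1-\theta)^{(j-1)/r}\le c_r'\,e^{\delta/4\sigma^2}.
\ee
We write $\Lambda$ for the left-hand side with $r=2$.

\paragraph{Proof of Theorem \ref{T1}.}
Let $E_0,E_1,\dots$ be independent exponential variables of mean one, independent of everything else. Let $Z$ visit $I_0,I_1,\dots$ in turn and spend the time $\bar\ell_{I_j}E_j$ in $I_j$. Then $Z$ is a Markov chain with the rates (\ref{par}). Put $\hat S_j=\sum_{l<j}\bar\ell_{I_l}E_l$. The sequences
\[
\Xi_j=X(S_j)-\hat X(\hat S_j)=\sum_{l<j}(\eta_l-v_{I_l}\bar\ell_{I_l}E_l),\qquad \Xi'_j=S_j-\hat S_j
\]
are martingales by (\ref{par}). As $|\eta_l|\le N\ell_l/2$, their increments have second moments at most $c\Lambda^2$.

For an integer $s\le t$, let $j$ be the first index with $S_j\ge s$. Then $j\le t$, because every cycle lasts at least one step. Both positions have speed at most $N/2$, so
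\[
|X(s)-\hat X(s)|\le\tfrac N2(S_j-s)+|\Xi_j|+\tfrac N2|\hat S_j-s|
\le N\max_{l<t}\ell_l+|\Xi_j|+\tfrac N2|\Xi'_j| .
\]
We have $\av{\max_{l<t}\ell_l^2}\le t\Lambda^2$. Doob's inequality bounds the mean squares of $\max_{j\le t}|\Xi_j|$ and $\max_{j\le t}|\Xi'_j|$ by $c\Lambda^2t$. The left-hand side of (\ref{couple}) is therefore at most $c\Lambda^2t$, and (\ref{moments}) completes the proof. \hfill$\square$

\paragraph{Proof of Theorem \ref{T3}(a).}
Now (\ref{moments}) holds for every $\delta>0$, so $\bar\ell_i=e^{o(1)/\sigma^2}$.

For a lower bound on $q_{ij}$, take a force of cost at most $V_{ij}+\varepsilon$ that leads in a fixed number $h$ of steps to a point $\mathsf sb_k$ of type $j$. By A2 and A3, the chain follows this path and then enters $\mathsf s\Gamma_k$ with probability at least $e^{-(V_{ij}+2\varepsilon)/\sigma^2}$. Given the trajectory, it avoids earlier marks with probability at least $2^{-h-1}$. It is then marked with probability $\kappa$.

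For the upper bound, fix $\gamma>0$. By (\ref{moments}) with $\delta<\gamma$ and $r$ large, a cycle lasts longer than $e^{\gamma/\sigma^2}$ with probability below $e^{-(V_{ij}+1)/\sigma^2}$. By A4, a core of type $j$ is reached before that time with probability at most $e^{-(V_{ij}-c\gamma-o(1))/\sigma^2}$. Letting $\varepsilon,\gamma\to0$ gives the limit of $\sigma^2\ln q_{ij}$.

Let $A_k$ travel with velocity $v\ne0$. Its mirror images travel with velocity $-v$, so they differ from its translates. Hence $V_{(k,+),j}>0$ for all other attractor states $j$. Choose $x_0\in A_k$, which does not affect $v_{k,+}$, and take $t=\lceil e^{\gamma/\sigma^2}\rceil$ with $\gamma$ small. With probability tending to one, $Z$ enters $(k,+)$ at a time $o(t)$ and stays there until $t$. By (\ref{couple}), $X(t)/t-v_{k,+}\to0$ in probability.

On the other hand, fix $\varepsilon$, with $h$ and $\rho$ as in the definition of travelling. For $\gamma$ small, A4 shows that $Y$ stays in a prescribed small neighbourhood of $A_k$ until time $t$, with probability tending to one. A block of $h$ steps that starts in this neighbourhood fails to stay within $\rho$ of an orbit in $A_k$ with probability at most $e^{-c/\sigma^2}$. For $\gamma<c$, the probability that any block fails tends to zero. Thus $|X(t)/t-v|\le2\varepsilon$ with probability tending to one, and $v_{k,+}\to v$. \hfill$\square$

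\section{The variance of the model}\label{secVar}

Until the end of the proof of Theorem \ref{T2}, constants depend only on $M$. The generator of $Z$ is called $Q$.

\paragraph{Currents and cuts.}
Consider an irreducible chain on at most $M$ states, with stationary fluxes $f_{ij}$ (stationary probability times rate). Given numbers $J_i$ with sum zero, solve $\sum_jf_{ij}(\chi_i-\chi_j)=J_i$ and put
\[
\mathcal E(J)=\sum_{i,j}f_{ij}(\chi_i-\chi_j)^2=2\sum_iJ_i\chi_i .
\]
The two expressions agree because inflow equals outflow at each state. Note that $\mathcal E$ is a non-negative quadratic form in $J$. With $J(S)=\sum_{i\in S}J_i$ and $\Phi(S)=\sum_{i\in S,j\notin S}f_{ij}$, we claim that
\be\label{cut}
\frac1M\max_S\frac{J(S)^2}{\Phi(S)}\le\mathcal E(J)\le4M\max_S\frac{J(S)^2}{\Phi(S)} .
\ee

A balanced flux is a sum of constant fluxes $w_{\mathcal C}\ge0$ around simple directed cycles $\mathcal C$. Hence
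\[
J(S)=\sum_{\mathcal C}w_{\mathcal C}\sum_{(i,j)\in\mathcal C,\ i\in S}(\chi_i-\chi_j).
\]
Cycles that lie inside $S$ or outside $S$ contribute zero. The others have total weight at most $\Phi(S)$ and length at most $M$. The Cauchy--Schwarz inequality gives $J(S)^2\le M\Phi(S)\mathcal E$.

For the upper bound, order the states so that $\chi_1\ge\chi_2\ge\dots$, and put $d_l=\chi_l-\chi_{l+1}$ and $\mathcal S_l=\{1,\dots,l\}$. Summation by parts gives $\mathcal E=2\sum_ld_lJ(\mathcal S_l)$. Also $\sum_ld_l^2\Phi(\mathcal S_l)\le\mathcal E$, since $\sum_{i\le l<j}d_l^2\le(\chi_i-\chi_j)^2$. By Cauchy--Schwarz again, $\mathcal E\le4\sum_lJ(\mathcal S_l)^2/\Phi(\mathcal S_l)$. This proves (\ref{cut}).

The same decomposition confines each eigenvalue $\lambda$ of $Q$ to the sector
\be\label{sector}
|\lambda|\le-2M\operatorname{Re}\lambda ,
\ee
a weak form of a result of \cite{DD}. The state $o$ only adds a negative eigenvalue. For a normalised eigenvector $\psi$ of the remaining chain, $\lambda=\sum f_{ij}\bar\psi_i(\psi_j-\psi_i)$, and the real part of this is $-\frac12\sum f_{ij}|\psi_j-\psi_i|^2$. On each cycle we may subtract from $\bar\psi_i$ its value at one vertex. This gives $|\lambda|\le M\sum f_{ij}|\psi_j-\psi_i|^2$.

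\paragraph{Proof of Theorem \ref{T2}(a).}
Fix $t$ and let $\chi=(t^{-1}-Q)^{-1}v$, where $v$ is here the vector of velocities. Let $[\chi]_s$ be the sum of the squared jumps of $\chi(Z)$ up to time $s$. Erasing the loops of a path leaves fewer than $M$ of its jumps, so
\be\label{loop}
(\chi_{Z(s)}-\chi_o)^2\le M[\chi]_s .
\ee
Let $\zeta$ be an independent exponential time of mean $t$, and put
\[
e(t)=\av{[\chi]_\zeta}=t\sum_{i,j}\pi^t_iq_{ij}(\chi_i-\chi_j)^2 .
\]

The law $\pi^t$ is stationary for the chain with the additional rate $1/t$ of returning to $o$. Since $\chi_o=t\bar v^t$, the vector $\chi$ solves the equation of the previous paragraph for this chain, with $J_i=\pi_i^t(v_i-\bar v^t)$. The corresponding form is
\[
\mathcal E=t^{-1}\Big[e(t)+\av{(\chi_{Z(\zeta)}-\chi_o)^2}\Big].
\]
By (\ref{loop}) and (\ref{cut}),
\be\label{eD}
e(t)\asymp tD_*(t).
\ee

Dynkin's formula gives a martingale $\Xi$ with $\av{\Xi_s^2}=\av{[\chi]_s}$ such that
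\[
\hat X(s)-\frac st\chi_o=\Xi_s-(\chi_{Z(s)}-\chi_o)+\frac1t\int_0^s(\chi_{Z(r)}-\chi_o)\,\td r .
\]
Using (\ref{loop}), we obtain for all $s>0$
\be\label{U}
\mathcal V(s)\le U(s):=4M(1+s/t)^2\av{[\chi]_s}.
\ee

For any function $y$ write $\bar y(s)=s^{-1}\int_0^\infty y(r)e^{-r/s}\td r$. The tree theorem \cite[chapter 6]{FW} states that a stationary probability is proportional to the sum, over spanning trees directed towards the state, of the products of their rates. It implies $\pi_i^{2t}\le2^M\pi_i^t$. Since $(1+r/t)^2e^{-r/t}\le c\,e^{-r/2t}$,
\[
\bar U(t)\le c\,t\sum_{i,j}\pi_i^{2t}q_{ij}(\chi_i-\chi_j)^2\le c'e(t).
\]
The function $U$ is non-decreasing, so for $s\le t$
\be\label{upper}
\mathcal V(s)\le c\,e(t),\qquad\bar{\mathcal V}(s)\le c\,e(t).
\ee
With (\ref{eD}) this proves the first claim.

For the second, omit $o$ and solve $-Q\chi=v$, which is possible because the stationary mean velocity vanishes. By Dynkin's formula, $\hat X$ is a martingale plus a term that stays bounded in mean square. Hence
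\be\label{Dhat}
\hat D:=\lim_{t\to\infty}\mathcal V(t)/t=\mathcal E(J),\qquad J_i=\pi_iv_i,
\ee
and (\ref{cut}) applies. \hfill$\square$

\paragraph{Proof of Theorem \ref{T2}(b).}
Let $\bar X_i(s)$ be the mean displacement during a time $s$ when starting from state $i$. The process $\hat X(r)+\bar X_{Z(r)}(s-r)$, $0\le r\le s$, is a martingale that ends at $\hat X(s)$. Summing its squared jumps gives
\be\label{conv}
\mathcal V(s)=\sum_{i,j}q_{ij}\int_0^sP(Z(r)=i)\,\big[\bar X_j(s-r)-\bar X_i(s-r)\big]^2\,\td r .
\ee
This is a convolution, and the average of $\bar X_i$ with weight $t^{-1}e^{-s/t}$ is the $\chi_i$ used in (\ref{loop}). Taking Laplace transforms and applying Jensen's inequality yields $\bar{\mathcal V}(t)\ge e(t)$. Together with (\ref{eD}) and (\ref{upper}),
\be\label{mono}
\bar{\mathcal V}(t)\asymp tD_*(t),\qquad\bar{\mathcal V}(s)\le c\,\bar{\mathcal V}(t)\quad\text{for }s\le t .
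\ee

We may assume $\mathcal V\not\equiv0$. By (\ref{conv}), $L(z)=\int_0^\infty\mathcal V(s)e^{-zs}\td s$ is a rational function whose degree is bounded in terms of $M$, and it vanishes at infinity. Its poles are sums of at most two eigenvalues of $Q$, so they lie in the sector (\ref{sector}). We define the crossover times as the inverse moduli of the non-zero poles and zeros of $L$.

Let $t$ be separated from all of them by a factor $K\geq4$. Then
\[
L(z)=b'z^{-\beta-1}\Pi(z),\qquad\Pi(z)=\prod_{|a|\le1/Kt}(1-a/z)^{\pm1}\prod_{|a|\ge K/t}(1-z/a)^{\pm1},
\]
where $a$ runs over the non-zero zeros and poles. The number $b'>0$ and the integer $\beta$ depend only on the interval containing $t$, and $|\beta|\le c$. For $t/\sqrt K\le s\le t$ we get
\[
\bar{\mathcal V}(s)=L(1/s)/s=b's^\beta\,[1+O(K^{-1/2})].
\]
The second part of (\ref{mono}) now gives $K^{-\beta/2}\le c$. This forces $\beta\ge0$ once $K\ge K_0$.

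To invert the transform, take two rays in the left half-plane, halfway in angle between the imaginary axis and the sector (\ref{sector}). Join them through the right half-plane by an arc of radius $1/t$. All poles lie to the left of this contour. On it, $|1-z/a|\ge c$ for every large pole $a$, and therefore
\[
|\Pi(z)-1|\le c\,(1+|zt|)^{c}/K .
\]
The factor $e^{zt}$ decays exponentially along the rays. Hankel's integral for the gamma function gives
\[
\mathcal V(t)=\frac1{2\pi i}\int e^{zt}L(z)\,\td z=b't^\beta\Big[\frac1{\beta!}+O(1/K)\Big].
\]
This is (\ref{power}) with $b=b'/\beta!$. The comparison with $tD_*(t)$ follows from (\ref{mono}). \hfill$\square$

\paragraph{Proof of Theorem \ref{T3}(b) and (c).}
By A1 and A3, the chain $Y$ satisfies a geometric drift condition and a minorisation condition on every ball. It is therefore geometrically ergodic \cite[chapter 16]{MT}. The covariances of the bounded steps of $X$ decay geometrically, so $D$ exists. By (\ref{couple}),
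\be\label{DD}
|D^{1/2}-\hat D^{1/2}|\le e^{o(1)/\sigma^2}.
\ee

Let $J^k$ equal $\pm1$ at $(k,\pm)$ and zero elsewhere. Let $\tau_k$ be the mean round-trip time between these two states. Then $\mathcal E(J^k)=2\tau_k$, by the standard relation with hitting times \cite{KS}. Indeed, the mean hitting times $t_{lj}$ of a state $j$ satisfy $-(Qt_{\cdot j})_l=1-\delta_{lj}/\pi_j$, so $\chi_l=t_{l,(k,-)}-t_{l,(k,+)}$ solves the equation for $J^k$.

Part (a) and the tree theorem give $\sigma^2\ln\pi_i\to-W_i$. Hence $\sigma^2\ln f_{ij}\to-(W_i+V_{ij})$. By (\ref{cut}), $1/\tau_k$ is comparable to the least flux across a cut that separates $(k,+)$ from $(k,-)$. Every path between them crosses every such cut. Moreover, the states reachable from $(k,+)$ by links with $W_i+V_{ij}<H_k$ form one such cut. It follows that $\sigma^2\ln\tau_k\to H_k$.

The current in (\ref{Dhat}) is $\sum_k\pi_{k,+}v_{k,+}J^k$. The $k$-th term on its own has the form value
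\[
D_k=2(\pi_{k,+}v_{k,+})^2\,\tau_k\le e^{(H_k-2W_k+o(1))/\sigma^2},
\]
with equality of exponents if $v_{k,+}$ has a non-zero limit. Since $\mathcal E^{1/2}$ is a seminorm,
\[
\big|\hat D^{1/2}-D_k^{1/2}\big|\le\sum_{l\ne k}D_l^{1/2}.
\]
Together with (\ref{DD}) this proves both statements. \hfill$\square$

\paragraph{Proof of Corollary \ref{C1}.}
Let $X_2$ be the telegraph process \cite{Kac} with initial velocity $v_{1,+}$ and reversal rate $\Theta$. Its velocity has mean $v_{1,+}e^{-2\Theta s}$ and correlation $v_{1,+}^2e^{-2\Theta|s-s'|}$. Integration gives (\ref{mean}) and (\ref{var}) exactly, with $v_{1,+}$ in place of $v$.

Let $V'>V_*$ be the least barrier to another attractor. If there is none, take any $V'>V_*$. We can couple $\hat X$ to $X_2$ so that they differ by at most $N$ times the time spent in $o$, unless $I_1\ne(1,+)$ or $Z$ leaves $(1,\pm)$ before $t$. Theorems \ref{T1} and \ref{T3}(a) give
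\[
\av{(X(t)-X_2(t))^2}\le e^{o(1)/\sigma^2}\big(t+t^2e^{-V_*/\sigma^2}+t^3e^{-V'/\sigma^2}\big).
\]
If $3\gamma<\min(V_*,V'-V_*)$, this is $o(\min(\Theta t^3,\Theta^{-2}))$ in the stated range of $t$. Both $\Var X_2(t)$ and $\av{X_2(t)}^2$ are at least a constant times that minimum. \hfill$\square$

\section{Discussion and Outlook}\label{secDis}

Theorem \ref{T1} shows that any spreading of the position that is exponentially faster than ordinary diffusion is due to hopping between finitely many attractors. This covers several speeds, failed reversals, pinned intermediate states, and the destruction and creation of modes.

Formula (\ref{MV}) turns out to hold far beyond the model for which it was derived. Under the hypotheses of Theorem \ref{T3}(c), let $1/\Theta=p\tau_R/2$ be the mean time per reversal spent on the dominant mobile attractor. Let $\tau_A=(1-p)\tau_R/2$ be the mean time per reversal spent in all other states. Then (\ref{sharp}) is exactly (\ref{MV}).

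The activation energy can be read as $\Delta=(H_k-W_k)-W_k$. It is the barrier against reversal minus the cost of finding the mobile mode at all. A mobile attractor gives an exponentially large long-time diffusion constant only if the first exceeds the second. This generalises the two-state comparison of barriers in \cite{LN,Speer} to an arbitrary network with reflection symmetry.

Corollary \ref{C1} answers the question of \cite{MV2} under its stated hypotheses. The linear regime reappears at arbitrarily weak noise, at times beyond $e^{V_*/\sigma^2}$. Discreteness effects are confined to the error term, and no delay parameter is needed to leading order. The exponentially growing variance found for the one-parameter model in \cite{MV1} comes from using conditional probabilities with $t_2'-t_1'$ in place of $|t_2'-t_1'|$. With this corrected, that model gives (\ref{var}).

Theorem \ref{T2} restricts the transient anomalous diffusion that can survive at low temperature. Above the error term, non-integer exponents can occur only near a bounded number of crossovers. As an illustration, take a mode that reverses at rate $\Theta$, decays into a resting state at rate $r_1\ll\Theta$, and is re-created at rate $r_2\ll r_1$. The model variance passes through
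\[
\tfrac43v^2\Theta t^3,\qquad \frac{v^2t}{\Theta},\qquad\frac{v^2}{\Theta r_1},\qquad\frac{r_2}{r_1}\,\frac{v^2t}{\Theta},
\]
so that $\beta=3,1,0,1$. Superdiffusion, then subdiffusion, then normal diffusion is also the sequence reported for driven particles in \cite{SLH}. Section \ref{secVar} uses only a finite velocity process, but we have proved the reduction to such a process only for (\ref{Eq}).

The results have limits. They are asymptotic in $\sigma$ at fixed $N$, and we give no numerical threshold for $\sigma$. Contributions to the variance below $e^{\delta/\sigma^2}t$ are not resolved, and the prefactors of the rates are not computed. Theorems \ref{T1} and \ref{T2} hold at the parameter values simulated in \cite{MV1}, but we have not verified the additional hypotheses of Theorem \ref{T3} or Corollary \ref{C1} there. Those concern only the noise-free equation and its response to deterministic forces. Bounds uniform in $N$ would be a natural next step.

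\appendix
\section*{Appendix}

\paragraph{A1. Dissipation.}
The mean of the $u_n$ lies on a circle. In the remaining variables, namely the deviations from this mean and the velocities, the linear part of (\ref{Eq}) is asymptotically stable. The rest of the deterministic force is bounded. In a suitable norm on these variables,
\[
\|Y_{t+1}\|\le\vartheta\|Y_t\|+c+\sigma\|\mathcal N_t\|,\qquad\vartheta<1,
\]
with independent, identically distributed Gaussian vectors $\mathcal N_t$. For a deterministic force, the last term is replaced by a constant times the $L^2$ norm of $g$ during the step. This has three consequences.
\begin{itemize}
\item All classes lie in a fixed ball, and $V(x,y)\to\infty$ as $y\to\infty$.
\item For $\sigma\le1$ we have the drift condition $\av{\|Y_1\|}\le\vartheta\|Y_0\|+c'$. The return time $\tau$ to a sufficiently large ball $\mathcal B$ therefore satisfies $\av{e^{c\tau}}\le c'(1+\|Y_0\|)$ \cite[chapter 15]{MT}.
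\item For $Y_0$ in a bounded set and $R$ large, $P(\|Y_t\|>R)\le e^{-cR^2/\sigma^2}$ for all $t$.
\end{itemize}

\paragraph{A2. The quasipotential.}
The force acts on every site, so any smooth path $u(t)$ can be enforced. A small change of the end points requires a proportionally small change of the force. Hence $V$ is finite and locally Lipschitz. It obeys the triangle inequality, and $V(x,\phi(x))=0$.

The set $\mathcal R(x)=\{y:V(x,y)=0\}$ is non-empty and compact, and $y\in\mathcal R(x)$ implies $\mathcal R(y)\subset\mathcal R(x)$. By Zorn's lemma, $\mathcal R(x)$ contains a minimal set $\mathcal R(a)$ of this kind. Every $y\in\mathcal R(a)$ has $\mathcal R(y)=\mathcal R(a)$. Thus $\mathcal R(a)$ is an attractor, and it is reached from $x$ at zero cost. The map $\phi$ takes each attractor into itself.

The solution of (\ref{Eq}) depends continuously on the initial point and on the Wiener path. Schilder's theorem therefore gives the usual bounds over a fixed number of steps, uniformly for initial points in compact sets \cite[chapters 3 and 4]{FW}. A neighbourhood of a path of cost $I$ has probability at least $e^{-(I+o(1))/\sigma^2}$. A closed set of paths, all of cost at least $I$, has probability at most $e^{-(I-o(1))/\sigma^2}$.

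\paragraph{A3. The transition density.}
For $a$ in a bounded set and all $x,y$, we claim that
\be\label{density}
p(x,y)\ge c\,\sigma^{-2N}e^{-c'r^2/\sigma^2},\qquad r^2=|x-a|^2+|y-\phi(a)|^2 .
\ee
Let $w$ be the deviation of $u$ from the noise-free solution that starts at $a$. During one step,
\[
\ddot w=-\alpha\dot w+f(t,w)+\sigma\xi,\qquad |f|+|\partial_tf|\le c|w|,\quad|\partial_wf|\le c .
\]
Take the Gaussian process with $f=0$ as reference. By Girsanov's theorem the path density relative to it is $e^{\Psi/\sigma^2}$, where
\[
\Psi=\int f\cdot(\td\dot w+\alpha\dot w\,\td t)-\frac12\int|f|^2\,\td t .
\]
Since $w$ is continuously differentiable,
\[
\int f\cdot\td\dot w=[f\cdot\dot w]-\int(\partial_tf+\partial_wf\,\dot w)\cdot\dot w\,\td t .
\]
Hence $\Psi\ge-c\max_t(|w|^2+|\dot w|^2)$ for every path.

The end point of the reference process has covariance $\sigma^2$ times a fixed positive definite matrix, so its density satisfies (\ref{density}). Conditioned on its end points, the reference path is a linear function of them plus $\sigma$ times a fixed continuous centred Gaussian process. With probability at least $1/2$ it therefore has $\Psi\ge-c(r^2+\sigma^2)$. Averaging $e^{\Psi/\sigma^2}$ over the conditioned path proves (\ref{density}).

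\paragraph{A4. Hitting probabilities.}
Suppose that there are $n_c<\infty$ classes. For a closed set $\mathcal U$ and $\gamma>0$, we claim that, uniformly for $x$ in bounded sets,
\be\label{hit}
P_x\big(Y_t\in\mathcal U\text{ for some }1\le t\le e^{\gamma/\sigma^2}\big)\le e^{-(V(x,\mathcal U)-n_c\gamma-o(1))/\sigma^2}.
\ee
The argument follows \cite[chapter 6]{FW}. Let $O_l$ be disjoint closed $\rho$-neighbourhoods of the classes. Every limit point $y$ of a noise-free orbit has $V(y,y)=0$. So all orbits from a given ball enter the interior of $\bigcup O_l$ within a bounded time, and avoiding $\bigcup O_l$ for that long has probability at most $e^{-c/\sigma^2}$.

By A1 and the Markov property, we can therefore choose a ball and an integer $h$ such that, up to time $e^{\gamma/\sigma^2}$, the chain stays in the ball and never spends $h$ consecutive steps outside $\bigcup O_l$. The exceptions have probability below $e^{-(V(x,\mathcal U)+1)/\sigma^2}$.

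Follow a remaining path from $x$ until it enters $\mathcal U$ or some $O_l$. In the second case, skip to its last visit to that $O_l$ before it reaches $\mathcal U$, and continue in the same way. This selects at most $n_c+1$ stretches, which do not overlap and have at most $h+1$ steps each.

Fix their starting times, their lengths and the neighbourhoods they join. By A2 and the Markov property, their joint probability is at most $e^{-(V(x,\mathcal U)-c\rho-o(1))/\sigma^2}$. Here we used the triangle inequality, the Lipschitz continuity of $V$, and the fact that $V$ vanishes within a class. There are at most $c\,e^{n_c\gamma/\sigma^2}$ choices of these data. Letting $\rho\to0$ proves (\ref{hit}).

\end{document}
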